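\documentclass[oneside,english]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZM}{\mathcal{ZM}}
\newcommand{\Graphs}{\mathcal Graphs}

\begin{document}

\title[Failure of cancellation]{Rigid and finite rank automorphisms cannot be cancelled from Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an ergodic automorphism $U$ cannot be cancelled from Cartesian products if it has a nontrivial factor that is rigid or of finite rank: there are mixing zero-entropy automorphisms $T$ and $S$ such that $T\times U$ is isomorphic to $S\times U$, while $T$ and $S$ are not even Kakutani equivalent. For irrational rotations this answers a question of Gerber and Kunde. The theorem also covers the generic automorphism, ergodic interval exchanges, Chacon's automorphism and all mixing rank-one automorphisms. By contrast, Thouvenot and Austin showed that finite entropy Bernoulli shifts can be cancelled.

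In fact, the independent complements of $U$ in one suitably chosen system cannot be classified. Isomorphism of countable graphs reduces to isomorphism, and to Kakutani equivalence, of mixing zero-entropy complements, so neither relation is Borel. In the finite rank case the proof uses a theorem of Dvir and Liu from complexity theory, which says that Toeplitz matrices are close to matrices of small rank.
\end{abstract}

\subjclass[2020]{Primary 37A35; Secondary 37A05, 37A20, 37A25, 03E15}
\keywords{Cartesian product, cancellation, finite rank, Kakutani equivalence, anti-classification, matrix rigidity}
\maketitle

\section{Introduction}

We study how much of an automorphism $T$ of a standard probability space can be recovered from its Cartesian product with a known automorphism $U$. We write $\cong$ for isomorphism. We write $T\sim S$ if the ergodic automorphisms $T$ and $S$ are \emph{Kakutani equivalent}, meaning that some first return map of $T$ is isomorphic to some first return map of $S$. Let us call an ergodic automorphism $U$ \emph{cancellable} if
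\[
T\times U\cong S\times U\quad\Longrightarrow\quad T\cong S
\]
for all $T,S$ of finite entropy such that $T\times U$ is ergodic. The following problem was raised by M.~Gerber and P.~Kunde \cite[Question 1]{GK}.

\begin{quest}\label{q:main}
Which automorphisms $U$ are cancellable? For which $U$ does the analogous implication hold for Kakutani equivalence?
\end{quest}

They met it in their work on the isomorphism problem. M.~Foreman, D.~Rudolph and B.~Weiss \cite{FRW} had proved that isomorphism of ergodic automorphisms is not a Borel relation. Gerber and Kunde obtained the same conclusion for mixing automorphisms and diffeomorphisms of entropy zero, and the hardest step of their proof is to cancel a factor $U$ within one special family of products.

There is one broad positive result. By a theorem of J.-P.~Thouvenot \cite{Th}, combined with T.~Austin's weak Pinsker theorem \cite{Au}, every Bernoulli shift of finite entropy is cancellable. The negative results collected in \cite[Sections 1 and 5]{GK} are of two kinds. In the first, $U$ is an infinite product that absorbs both $T$ and $S$. In the second, $U$ is a rotation. Examples of the second kind come from work of Rudolph and of A.~Rosenthal, and a zero-entropy example is due to M.~Lema\'nczyk. His automorphisms $T$ and $S$ are circle extensions whose cocycles differ by a constant, and an eigenfunction of $U$ removes that constant. They are Kakutani equivalent to each other, and it is asked in \cite[Section 5]{GK} whether $T\times U\cong S\times U$ is possible with $T\nsim S$ when $U$ is an irrational rotation.

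Neither mechanism applies to a weakly mixing automorphism of low complexity, and there are reasons to expect such automorphisms to be cancellable. Chacon's automorphism \cite{JRS} and all mixing rank-one automorphisms \cite{Ki} have minimal self-joinings. They are prime, and isomorphisms between their Cartesian powers can only permute and shift coordinates \cite{Ru}. Further uniqueness theorems for product decompositions are discussed in \cite{Ku}.

We show that this expectation is false. \emph{No ergodic automorphism with a nontrivial rigid or finite rank factor is cancellable}, and the counterexamples can be chosen mixing, of entropy zero and not Kakutani equivalent. This settles both parts of Question~\ref{q:main} for all such $U$, and it answers the question about rotations. Moreover, the information lost on multiplying by $U$ can be the isomorphism type of an arbitrary countable graph. So the non-classifiability of mixing zero-entropy automorphisms proved in \cite{GK} already occurs among automorphisms that all become isomorphic after multiplication by $U$. A reduction of graph isomorphism to isomorphism of automorphisms, without these constraints, is due to Foreman \cite[Theorem 56]{Fo}. We do not obtain a complete description of the cancellable automorphisms, and we do not claim that our examples have smooth models. Section~\ref{sec:rest} describes what remains open.

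The outline of our construction is that of Lema\'nczyk's example: $T$ is a bundle of compact abelian groups, $S$ is a bundle of cosets, and a point of $U$ selects an origin in each coset. The difficulty is to make such a selection when $U$ has no eigenfunctions and no rigidity times. Our groups are linear codes over a finite field, and the origin is essentially a name of the point of $U$. For $T$ to have entropy zero, the names of length $N$ must then lie in a subspace of dimension $o(N)$. This never holds exactly for an aperiodic process. However, Z.~Dvir and A.~Liu \cite{DL}, building on work of J.~Alman and R.~Williams \cite{AW}, proved that the rank of every Toeplitz matrix becomes $o(N)$ after a small proportion of its entries is changed. For $U$ of finite rank, this puts the names in a small subspace up to a small Hamming error, which turns out to be enough.

Two more steps are needed. We perturb the codes at random so that no origin can be selected without the help of $U$. We then add random labels that force every Kakutani equivalence to respect the linear structure. The matching estimates in this last step belong to the tradition of \cite{Or,Fe,ORW}.

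\section{Statements of Main Results}\label{sec:statements}

Let $\mathcal X$ be the Polish group of automorphisms of $[0,1]$ with Lebesgue measure, and let $\ZM\subset\mathcal X$ be the Borel set of mixing automorphisms of entropy zero. Rigidity and local rank are recalled in Subsection~\ref{subsec:terms}. Every automorphism of finite rank has positive local rank.

\begin{thm}\label{thm:cancel}
Let $U$ be an ergodic automorphism with a nontrivial factor that is rigid or has positive local rank. Then there are $T,S\in\ZM$ such that $T\times U\cong S\times U$ and $T\nsim S$.
\end{thm}

The hypothesis holds whenever $U$ is not weakly mixing. It also holds for all rank-one automorphisms, and hence for the generic automorphism, as well as for ergodic interval exchanges and aperiodic primitive substitutions; see \cite{Fer} for these examples. Recall that an automorphism is \emph{mildly mixing} if it has no nontrivial rigid factor.

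\begin{cor}\label{cor:mild}
Every cancellable automorphism is mildly mixing, and none of its nontrivial factors has finite rank.
\end{cor}

For automorphisms $U$ and $W$, consider the set of complements
\[
\mathcal C(U,W)=\{T\in\ZM:\ T\times U\cong W\}.
\]

\begin{thm}\label{thm:nonBorel}
For $U$ as in Theorem~\ref{thm:cancel} there is an ergodic automorphism $W$ such that
\[
\{(T,S)\in\mathcal C(U,W)^2:T\cong S\}\quad\text{and}\quad\{(T,S)\in\mathcal C(U,W)^2:T\sim S\}
\]
are complete analytic subsets of $\mathcal X\times\mathcal X$. Thus neither set is Borel.
\end{thm}

Both theorems use only one property of the factor. Let $U$ act on $(X,\mu)$ and let $f:X\to\F_2$ be measurable. Put $f^N(x)=(f(U^nx))_{0\le n<N}$ and
\[
c_N(f)=\min_V\Big(\frac{\dim V}{N}+\int\overline d\big(f^N(x),V\big)\,d\mu(x)\Big),
\]
where $V$ ranges over the linear subspaces of $\F_2^N$ and $\overline d$ is the normalized Hamming distance. Taking direct sums of subspaces shows that $Nc_N(f)$ is subadditive. Hence $c(f):=\lim_Nc_N(f)=\inf_Nc_N(f)$ exists.

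\begin{defn}
The automorphism $U$ is \emph{compressible} if $c(f)=0$ for every measurable $f:X\to\F_2$.
\end{defn}

\begin{prop}\label{prop:compress}
An ergodic automorphism that is rigid or has positive local rank is compressible.
\end{prop}

Write $[J]^2$ for the set of two-element subsets of $J$. Let $\Graphs=\{0,1\}^{[\N]^2}$ be the space of graphs with vertex set $\N$.

\begin{thm}\label{thm:reduction}
Let $U$ be an ergodic automorphism with a nontrivial compressible factor. There is a Borel map $\Graphs\to\ZM$, $\Gamma\mapsto T_\Gamma$, such that for all graphs $\Gamma$ and $\Delta$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T_\Gamma\times U\cong T_\Delta\times U$.
\item If $\Gamma$ and $\Delta$ are isomorphic, then $T_\Gamma\cong T_\Delta$.
\item If $\Gamma$ and $\Delta$ are not isomorphic, then $T_\Gamma\nsim T_\Delta$.
\end{enumerate}
\end{thm}

The isomorphisms in (i) will fix the coordinate on which $U$ acts. The $T_\Gamma$ are therefore independent complements of one and the same factor of a single system.

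\section{Preliminaries}

\subsection{Borel Reductions}
A Borel map $F$ between Polish spaces \emph{reduces} a set $A$ to a set $B$ if $A=F^{-1}(B)$. An analytic set is \emph{complete analytic} if every analytic set reduces to it. The usual definition with continuous reductions gives the same notion \cite{Ke}. Such a set cannot be Borel. H.~Friedman and L.~Stanley \cite{FS} proved that the set of pairs of isomorphic graphs is complete analytic.

\begin{proof}[Proof of Theorems~\ref{thm:cancel} and~\ref{thm:nonBorel} from Proposition~\ref{prop:compress} and Theorem~\ref{thm:reduction}]
Any two non-isomorphic graphs give Theorem~\ref{thm:cancel}. Let $W=T_\emptyset\times U$, which is ergodic because $T_\emptyset$ is mixing. Isomorphism and Kakutani equivalence are analytic relations (see \cite[Section 3.1]{GK}), so the two sets in Theorem~\ref{thm:nonBorel} are analytic. The map $(\Gamma,\Delta)\mapsto(T_\Gamma,T_\Delta)$ reduces graph isomorphism to each of them.
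\end{proof}

\subsection{Towers and Rank}\label{subsec:terms}
An automorphism $U$ is \emph{rigid} if $U^{n_j}$ converges weakly to the identity for some $n_j\to\infty$. A \emph{tower} of height $h$ consists of disjoint sets $B,UB,\dots,U^{h-1}B$, called its levels, and we identify it with their union. An ergodic $U$ has \emph{positive local rank} if there is $\beta>0$ with the following property. For every measurable $f$ with finitely many values and every $\eps>0$, there are arbitrarily tall towers of measure at least $\beta$ on which $f$ agrees, outside a set of measure $\eps$, with a function that is constant on each level.

Throughout the paper we fix a mixing rank-one automorphism $R$ of $(\Omega,\nu)$; these exist by \cite{Or}. Its cutting and stacking construction gives towers $\tau_0\subset\tau_1\subset\cdots$ of heights $h_k$, with $\nu(\tau_k)\to1$, whose levels separate points. For $\omega\in\tau_k$ let $\ell_k(\omega)\in[0,h_k)$ be the number of the level containing $\omega$, and put $t_k=\ell_{k+1}-\ell_k$. The values of $t_k$ form the set $I_k$ of positions at which copies of $\tau_k$ begin in $\tau_{k+1}$. Its cardinality $r_k\ge2$ satisfies
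\begin{equation}\label{eq:r}
\nu(\tau_k)\,h_{k+1}/h_k\le r_k\le h_{k+1}/h_k .
\end{equation}
Conditionally on $\tau_k$, the variables $\ell_k,t_k,t_{k+1},\dots$ are independent and uniformly distributed, and they determine the point.

A \emph{$k$-passage} is an orbit segment, of $R$ or of an extension of $R$, that runs once through $\tau_k$ from bottom to top. Every finite piece of almost every orbit lies in a single $k$-passage once $k$ is large. A function on $\tau_k$ that is constant along $k$-passages is a function of $(t_k,t_{k+1},\dots)$.

We shall twice replace the towers by a subsequence, chosen inductively, and keep the same notation. In the step from $k$ to $k+1$, the symbols $o(\cdot)$ and $O(\cdot)$ refer to the limit in which the height of the candidate for $\tau_{k+1}$ tends to infinity, while all earlier choices are fixed. By \eqref{eq:r}, $r_k$ is comparable to $h_{k+1}$ in this limit.

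\subsection{Two Combinatorial Tools}
A \emph{Hankel matrix} is a matrix whose $(i,j)$ entry depends only on $i+j$. Reversing the order of its rows gives a Toeplitz matrix. We need only the following weak form of the theorem of Dvir and Liu on Toeplitz matrices over a fixed finite field.

\begin{thm}[\cite{DL}]\label{thm:DL}
For every $\delta>0$ and all sufficiently large $N$, every $N\times N$ Hankel matrix over $\F_2$ can be turned into a matrix of rank at most $\delta N$ by changing at most $\delta N$ entries in each row.
\end{thm}

The \emph{empirical law} of a word $(v_t)_{t\in I}$ is the law of $v_t$ for $t$ uniformly distributed in $I$. Distances between laws are measured in total variation. The next lemma follows by applying Hoeffding's inequality to the frequency of each pair of letters.

\begin{lem}\label{lem:hoeffding}
Let $\Xi,\Theta$ be finite sets, let $\lambda$ be a law on $\Theta$, and let $\eps>0$. There is $c>0$ such that the following holds for every sufficiently large finite set $I$. Let $v\in\Xi^I$, and let $(\theta_t)_{t\in I}$ be independent $\Theta$-valued random variables whose laws are within $\eps/2$ of $\lambda$. Then, with probability at least $1-e^{-c|I|}$, the empirical law of $(v_t,\theta_t)_t$ is within $\eps$ of the product of the empirical law of $v$ with $\lambda$.
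\end{lem}

In particular, $2^{o(|I|)}$ conclusions of this kind hold simultaneously with probability tending to one.

\section{Proof of Main Results}

We first prove Proposition~\ref{prop:compress}. The other three subsections contain the proof of Theorem~\ref{thm:reduction}.

\subsection{Obtaining compressibility}
Sums of subspaces, and the zero subspace, show that
\begin{equation}\label{eq:subadd}
c(f+f')\le c(f)+c(f'),\qquad c(f)\le\mu\{f\ne0\}.
\end{equation}

\begin{lem}\label{lem:tower}
For every $\eps>0$ there is $h_*$ such that $c(f)\le\eps$ whenever $f$ is constant on each level of a tower of height $h\ge h_*$ and vanishes outside that tower.
\end{lem}

\begin{proof}
Fix an integer $L\ge5/\eps$ and let $N=\lfloor h/L\rfloor$. Let $b_i$ be the value of $f$ on level $i$, and put $b_i=0$ for $i\ge h$. An orbit segment of length $N$ meets the bottom or the top level with probability at most $2N/h\le2/L$. If it meets neither, then its name is zero or equals $(b_i,\dots,b_{i+N-1})$ for some $i<h$. For large $h$ these words are among the rows of $L+1$ Hankel matrices of size $N$. Apply Theorem~\ref{thm:DL} to each matrix with $\delta=L^{-2}$, and let $V$ be spanned by all the modified rows. Then
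\[
c(f)\le c_N(f)\le(L+1)L^{-2}+L^{-2}+2/L\le\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
Suppose that $U$ is rigid. Given $f$ and $L$, choose $q\ge1$ such that $\mu\{f\circ U^{jq}\ne f\}<1/L$ for all $0\le j<L$. The space of $q$-periodic words gives $c_{Lq}(f)\le2/L$. Hence $c(f)=0$.

Suppose that $U$ has positive local rank, with constant $\beta$. Fix $f$ and $\eps>0$. A tower $\tau$ of height $h$ satisfies $\mu(\tau\triangle U^j\tau)\le2j/h$. So the mean ergodic theorem gives
\[
\mu(\tau\cap\{f\ne0\})\ge(\beta/2)\,\mu\{f\ne0\}
\]
for every sufficiently tall tower of measure at least $\beta$. Choose such a tower as in the definition of local rank. Lemma~\ref{lem:tower} and \eqref{eq:subadd} yield $c(f)\le2\eps+c(f1_{X\setminus\tau})$. Therefore $\rho(s)=\sup\{c(f):\mu\{f\ne0\}\le s\}$ satisfies $\rho(s)\le\rho((1-\beta/2)s)$. Since $\rho(s)\le s$, it follows that $\rho=0$.
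\end{proof}

\subsection{Construction of twists}
The following definition describes a bundle of affine spaces over $R$ that has an equivariant section over $R\times U$, but none over $R$.

\begin{defn}
A \emph{twist} for $(X,\mu,U)$ consists of a subsequence of the towers of $R$, a prime $p$, and the following objects for each $k$:
\begin{itemize}
\item a finite-dimensional $\F_p$-space $M_k$ with a nonzero linear functional, called \emph{mass}; we write $M_k^i$ for the set of elements of mass $i$;
\item mass-preserving linear maps $D_{k,t}:M_{k+1}\to M_k$, for $t\in I_k$;
\item a measurable map $g_k:X\to M_k^1$.
\end{itemize}
They are required to satisfy three conditions.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The map $m\mapsto(D_{k,t}m)_{t\in I_k}$ has rank at most $r_k$.
\item\label{T2} $\displaystyle\sum_k\frac1{r_k}\sum_{t\in I_k}\mu\{x:D_{k,t}\,g_{k+1}(x)\ne g_k(U^tx)\}<\infty$.
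\item\label{T3} There is no \emph{section}, that is, no sequence of measurable maps $s_k:\tau_k\to M_k^1$, with $s_k$ constant along $k$-passages, such that $s_k=D_{k,t_k}s_{k+1}$ almost everywhere on $\tau_k$.
\end{enumerate}
\end{defn}

If we pass to a further subsequence of the towers and compose the maps $D_{k,t}$, we again obtain a twist. The composite map from stage $n$ to an earlier stage has rank at most
\begin{equation}\label{eq:rank}
r_{n-1}\le h_n/h_{n-1}=o(h_n).
\end{equation}

\begin{prop}\label{prop:twist}
Every ergodic automorphism with a nontrivial compressible factor has a twist.
\end{prop}

A twist for a factor of $U$ gives a twist for $U$. If $U$ is not weakly mixing, then it has as a factor a rotation of $\Z/p\Z$, with $p$ prime, or an irrational rotation. Otherwise its compressible factor is weakly mixing and non-atomic. Thus Proposition~\ref{prop:twist} follows from the next two lemmas.

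\begin{lem}
The rotation $x\mapsto x+1$ of $\Z/p\Z$ and every irrational rotation of $\mathbb R/\Z$ have twists.
\end{lem}

\begin{proof}
For $\Z/p\Z$, let $M_k=\F_p^2$ with the first coordinate as mass. Put $D_{k,t}(a,b)=(a,b+ta)$ and $g_k(x)=(1,x)$. Conditions \ref{T1} and \ref{T2} are clear. If $s_k=(1,b_k)$ were a section, then $b_k+\ell_k$ would not depend on $k$, and it would increase by $1$ under $R$. This is impossible because $R$ is mixing.

For the rotation by an irrational $\alpha$ we take $p=2$. We also construct $e_k\in M_k^0$ with $g_k(x+\frac12)=g_k(x)+e_k$ and $D_{k,t}e_{k+1}=e_k$. Begin with $M_0=\F_2^2$, $g_0=(1,1_{[0,1/2)})$ and $e_0=(0,1)$. Given stage $k$, choose $Q$ such that
\[
\mu\{x:g_k(x+y)\ne g_k(x)\}<2^{-k}\quad\text{for all }|y|\le\tfrac1{2Q}.
\]
Let $M_{k+1}$ consist of the families $(m_i)_{i\in\Z/2Q\Z}$ in $M_k$ whose members have a common mass $\sigma$ and satisfy $m_{i+Q}=m_i+\sigma e_k$. The mass of such a family is $\sigma$. Set
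\[
g_{k+1}(x)=\big(g_k(x+\tfrac i{2Q})\big)_i,\qquad e_{k+1}=(e_k)_i,\qquad D_{k,t}\big((m_i)_i\big)=m_{i(t)},
\]
where $i(t)=\lfloor2Qt\alpha\rfloor\bmod 2Q$. Then \ref{T2} holds. Since $R$ is weakly mixing, the mean ergodic theorem for $e^{2\pi ij\alpha}R$, applied to the base of $\tau_k$, gives $\sum_{t\in I_k}e^{2\pi ijt\alpha}=o(r_k)$ for every $j\ne0$. By Weyl's criterion we can choose $\tau_{k+1}$ so that each value of $i(t)$ has frequency at least $1/(4Q)$. We also require $r_k\ge\dim M_{k+1}$, which gives \ref{T1}.

Suppose that $(s_k)$ is a section, and condition on $\tau_0$. For some $k$ there is a function $\psi(t_0,\dots,t_{k-1})$ that differs from $s_0$ with probability less than $1/4$. Fix all coordinates except $t_k$. Replacing $i(t_k)$ by $i(t_k)+Q$ changes $s_0$ by $e_0$. So $s_0\ne\psi$ for at least $Q$ values of $i(t_k)$, and hence with probability at least $1/4$. This contradiction proves \ref{T3}.
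\end{proof}

\begin{lem}\label{lem:wm}
Every weakly mixing compressible automorphism $U$ of a non-atomic space $(X,\mu)$ has a twist.
\end{lem}

Here the elements of $M_k$ will be finite sets of names. A random perturbation will leave most single names alone, but it will scramble every large set of names. A section would therefore have to consist of small sets, and weak mixing will rule this out.

\begin{proof}
Let $p=2$ and $\eps_k=10^{-4}2^{-k}$. Choose positive integers $q_k$ with $(1-\eps_k)^{q_k}\le\eps_k$, and put $\theta_k=\eps_k/q_{k+1}$.

\smallskip
\emph{Step 1: the construction.}
We define finite sets $\Sigma_k$ and maps $a_k:X\to\Sigma_k$ whose laws $\mu_k$ give measure at most $\theta_k/2$ to each point. The space $M_k$ will consist of all subsets of $\Sigma_k$, with symmetric difference as addition and parity as mass, and we put $g_k(x)=\{a_k(x)\}$. Let $\lambda_k$ be the law of the following random pair $(H,\xi)$. The set $H\subset\Sigma_k$ contains each point with probability $\eps_k$, each value of the map $\xi:\Sigma_k\to M_k^0$ is uniformly distributed, and all these choices are independent.

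Take any $a_0$ with sufficiently small atoms. Given stage $k$, we claim that we can choose $\tau_{k+1}$, a set of words $\Sigma_{k+1}\subset\Sigma_k^{I_k}$, the map $a_{k+1}$, mass-preserving linear maps $w_{k,t}:M_{k+1}\to M_k$ and pairs $(H_{k,t},\xi_{k,t})$, for $t\in I_k$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{a} $a_{k+1}(x)=(a_k(U^tx))_{t\in I_k}$ outside a set of measure $\eps_k$.
\item\label{b} Let $B_t\subset\Sigma_k$ satisfy $\mu_k(B_t)\le\theta_k/2$ for $t\in I_k$, and put
\[
B^*=\{b\in\Sigma_{k+1}:\ b_t\in B_t\text{ for more than }\theta_kr_k\text{ values of }t\}.
\]
Then $\mu_{k+1}(B^*)\le\theta_{k+1}/2$. If $B_t$ does not depend on $t$, then $B^*=\emptyset$.
\item\label{c} For each $b\in\Sigma_{k+1}$ we have $w_{k,t}(\{b\})=\{b_t\}$ for all but at most $\theta_kr_k$ values of $t$. The map $m\mapsto(w_{k,t}m)_t$ has rank at most $r_k$.
\item\label{d} For each $m\in M_{k+1}$, the empirical law of $(w_{k,t}m,H_{k,t},\xi_{k,t})_t$ is within $\eps_k$ of the product of the empirical law of $(w_{k,t}m)_t$ with $\lambda_k$.
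\end{enumerate}
Taking $B_t=\{b_t\}$ in \ref{b} gives the required bound on the atoms of $\mu_{k+1}$.

To prove the claim, let $\mathcal F$ be the finite set of functions $1_B\circ a_k-\mu_k(B)$ with $B\subset\Sigma_k$. Weak mixing and \eqref{eq:r} give, uniformly over all choices of $f_t\in\mathcal F$,
\begin{equation}\label{eq:wm}
\Big\|\frac1{r_k}\sum_{t\in I_k}f_t\circ U^t\Big\|_2^2\le\frac1{r_k}\sum_{|n|<h_{k+1}}\max_{f,f'\in\mathcal F}|\langle f\circ U^n,f'\rangle|=o(1).
\end{equation}
Fix $m_*\in M_k^1$. Apply compressibility to the coordinates of $g_k+m_*$ in a basis of $M_k^0$, and restrict the resulting words to the positions in $I_k$. By \eqref{eq:r} we obtain a subspace $V\subset(M_k^0)^{I_k}$ of dimension $o(r_k)$ whose mean distance from $(g_k(U^tx)+m_*)_t$ is $o(1)$.

Let $\Sigma_{k+1}$ consist of the words $b$ such that $(\{b_t\}+m_*)_t$ is within $\theta_k$ of $V$, and each letter $a$ has frequency at most $\mu_k(a)+\theta_k/(2|\Sigma_k|)$ in $b$. By \eqref{eq:wm} and the choice of $V$, the word $(a_k(U^tx))_t$ belongs to $\Sigma_{k+1}$ outside a set of measure $o(1)$. Let $a_{k+1}(x)$ be this word when it belongs to $\Sigma_{k+1}$, and a fixed element of $\Sigma_{k+1}$ otherwise. This gives \ref{a}. The first part of \ref{b} follows from \eqref{eq:wm} and Chebyshev's inequality, and the second from the condition on frequencies.

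For $b\in\Sigma_{k+1}$ let $(w_{k,t}\{b\})_t$ be a word of $V+(m_*)_t$ nearest to $(\{b_t\})_t$, and extend linearly. The resulting map has rank $o(r_k)$, and \ref{c} holds. Finally, draw the pairs $(H_{k,t},\xi_{k,t})$ independently with law $\lambda_k$. There are only $2^{o(r_k)}$ words $(w_{k,t}m)_t$, so Lemma~\ref{lem:hoeffding} provides a choice that satisfies \ref{d}. The claim is proved.

Now define
\[
D_{k,t}m=w_{k,t}m+\sum_{a\in(w_{k,t}m)\cap H_{k,t}}\xi_{k,t}(a).
\]
This is a linear function of $w_{k,t}m$ and it preserves mass, so \ref{T1} holds. By \ref{d}, the average of $\mu_k(H_{k,t})$ over $t$ is at most $2\eps_k$. Together with \ref{a} and \ref{c}, this bounds the $k$th term in \ref{T2} by $4\eps_k$. The whole sum in \ref{T2} is therefore less than $1/100$.

It remains to prove \ref{T3}. Suppose that $(s_k)$ is a section, and let $\Pr=\nu(\,\cdot\mid\tau_0)$. Put $v_k=w_{k,t_k}s_{k+1}$, and let $\mathcal H_k$ be the event that $v_k$ meets $H_{k,t_k}$. Outside $\mathcal H_k$ we have $s_k=v_k$.

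\smallskip
\emph{Step 2: the sets $s_k$ are small.}
Choose $j\ge1$ and a function $\psi(t_0,\dots,t_{j-1})$ with $\Pr(s_0\ne\psi)<1/100$. Let $k\ge j$. For $\mathbf t=(t_0,\dots,t_{k-1})$ write $D_{\mathbf t}=D_{0,t_0}\cdots D_{k-1,t_{k-1}}$. The bound on the sum in \ref{T2} shows that, for at least $9/10$ of all $\mathbf t$, the equation
\[
D_{\mathbf t}\,g_k(x)=g_0(U^{t_0+\dots+t_{k-1}}x)
\]
holds on a set of measure at least $9/10$. For these $\mathbf t$ the affine map $D_{\mathbf t}$ is not constant on $M_k^1$, so it takes each value on at most half of $M_k^1$. Hence, if $m$ is uniform in $M_k^1$ and independent of $\mathbf t$, then $D_{\mathbf t}m\ne\psi$ with probability at least $2/5$.

For fixed $v\in M_k^1$ and $(H,\xi)$ with law $\lambda_k$, the element $v+\sum_{a\in v\cap H}\xi(a)$ is uniform in $M_k^1$ conditionally on $v\cap H\ne\emptyset$. Since $s_{k+1}$ is a function of $t_{>k}=(t_{k+1},t_{k+2},\dots)$, property \ref{d} gives
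\[
\Pr(\mathcal H_k\cap\{s_0\ne\psi\}\mid t_{>k})\ge\tfrac25\Pr(\mathcal H_k\mid t_{>k})-2\eps_k.
\]
The events $\mathcal H_i$ with $i>k$ depend only on $t_{>k}$. So we may integrate this inequality over the event that none of $\mathcal H_{k+1},\dots,\mathcal H_n$ occurs, and sum over $j\le k\le n$. Letting $n\to\infty$, we get
\[
\tfrac25\Pr\Big(\bigcup_{k\ge j}\mathcal H_k\Big)\le\Pr(s_0\ne\psi)+2\sum_k\eps_k<0.011.
\]
By \ref{d} and the choice of $q_k$, we also have $\Pr(\{|v_k|>q_k\}\setminus\mathcal H_k)\le2\eps_k$. Consequently the event
\[
\mathcal G=\{s_k=v_k\text{ and }|s_k|\le q_k\text{ for all }k\ge j\}
\]
has probability greater than $0.9$.

\smallskip
\emph{Step 3: a contradiction.}
The set $s_j$ has odd cardinality, so it is not empty. Hence there are $n>j$ and a one-point set $B_j\subset\Sigma_j$, depending only on $(t_j,\dots,t_{n-1})$, such that $\Pr(s_j\cap B_j\ne\emptyset)>0.9$. For $j\le k\le n$, regard $B_k$ as a family of sets indexed by $t_k$, and let $B_{k+1}$ be the corresponding set $B^*$ from \ref{b}. By induction, $B_k$ depends only on $(t_k,\dots,t_{n-1})$ and $\mu_k(B_k)\le\theta_k/2$. The set $B_n$ does not depend on $t_n$, so $B_{n+1}=\emptyset$.

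Let $\mathcal B_k$ be the event $s_k\cap B_k\ne\emptyset$. Fix $t_{>k}$ such that $|s_{k+1}|\le q_{k+1}$ and $\mathcal B_{k+1}$ fails. For each $b\in s_{k+1}$, all but $2\theta_kr_k$ values $t$ of $t_k$ satisfy both $w_{k,t}\{b\}=\{b_t\}$ and $b_t\notin B_k$. If this holds for every $b\in s_{k+1}$, then $v_k$ misses $B_k$. Therefore
\[
\Pr(\mathcal G\cap\mathcal B_k\setminus\mathcal B_{k+1})\le2\theta_kq_{k+1}=2\eps_k.
\]
Since $\mathcal B_{n+1}$ is empty, $\Pr(\mathcal G\cap\mathcal B_j)\le2\sum_k\eps_k<0.001$. But $\mathcal G$ and $\mathcal B_j$ both have probability greater than $0.9$. This contradiction proves \ref{T3}.
\end{proof}

\subsection{Construction of the automorphisms $T_\Gamma$}
Fix a twist for $U$. We select a further subsequence of the towers, now numbered from $k=1$, whose heights satisfy
\begin{equation}\label{eq:h}
(2/h_k^2)^{2^{-k}/3}\le1/16.
\end{equation}
Along with the towers we define finite sets $Z_k$ and $\F_p$-spaces $E_k$ by
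\[
|Z_1|=h_1^3,\qquad|Z_{k+1}|=h_{k+1}^3|Z_k|,\qquad E_1=0,\qquad\dim E_{k+1}=\lceil\sqrt{r_k}\,\rceil.
\]
Let $L_k=M_k\oplus E_k$. The mass of an element of $L_k$ is the mass of its first component, and $L_k^i=M_k^i\times E_k$.

Vertices will carry labels in $Z_k$, and pairs of vertices will carry labels in $L_k$. To pass from stage $k+1$ to stage $k$ we use the following maps, for $t\in I_k$ and $z,z'\in Z_{k+1}$:
\begin{itemize}
\item maps $F_t:Z_{k+1}\to Z_k$ all of whose fibers have the same size;
\item linear maps $G_t^{zz'}=G_t^{z'z}:E_{k+1}\to L_k^0$.
\end{itemize}
We omit the index $k$ from these maps. Define $C_t^{zz'}:L_{k+1}\to L_k$ by
\[
C_t^{zz'}(m,u)=(D_{k,t}m,0)+G_t^{zz'}u.
\]
For $J\subset\N$ let $\mathcal D_k^J=Z_k^J\times L_k^{[J]^2}$. We write its elements as $d=((z^v)_v,(c^e)_e)$, where $c^e=(m^e,u^e)$. Let $\Phi_{k,t}:\mathcal D_{k+1}^J\to\mathcal D_k^J$ act by
\[
z^v\mapsto F_tz^v,\qquad c^{\{v,w\}}\mapsto C_t^{z^vz^w}c^{\{v,w\}}.
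\]
Call $d$ \emph{generic} if the $z^v$ are distinct and all $u^e$ are nonzero.

\begin{lem}\label{lem:random}
The towers and the maps can be chosen so that the following hold for all $k$ and all $J$ with $|J|\le k$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} If $t\ne t'$, then $(F_t,F_{t'})$ sends the uniform law on $Z_{k+1}$ to within $2^{-k}$ of the uniform law on $Z_k^2$, and each map $(G_t^{zz'},G_{t'}^{zz'})$ is onto $L_k^0\times L_k^0$.
\item\label{R2} Let $\Lambda$ assign to each element of $\mathcal D_k^J$ a subset of $Z_k$ with at most $h_k$ elements. Let $d\in\mathcal D_{k+1}^J$ and $z\in Z_{k+1}$. Consider the pairs $(t,t')\in I_k^2$ such that $F_{t'}z\in\Lambda(\Phi_{k,t}d)$, omitting those with $t=t'$ if $z$ is one of the labels $z^v$ of $d$. Every sequence of such pairs that is strictly increasing in both coordinates has at most $2^{-k}r_k$ terms.
\item\label{R3} Let $d\in\mathcal D_{k+1}^J$ be generic, let $e=\{v,w\}\subset J$, and let $b=(m,u)\in L_{k+1}^1$. Put $b_t=C_t^{z^vz^w}b$. Let $\upsilon$ be the uniform law on the elements of $\mathcal D_k^J$ with the same masses as $d$. Then the empirical law of $(\Phi_{k,t}d,b_t)_t$ is within $2^{-k}$ of the product of $\upsilon$ with
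\begin{itemize}
\item the empirical law of $(b_t)_t$, if $u=0$;
\item the uniform law on $L_k^1$, if $u\notin\F_pu^e$.
\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
Given stage $k$, write $r=r_k$. Choose all the maps $F_t$ and $G_t^{zz'}$ uniformly and independently, subject to the symmetry in $z,z'$. We show that each property holds with probability $1-o(1)$. Only the cardinality of $J$ matters.

For $t\ne t'$, the number of points with prescribed values of $F_t$ and $F_{t'}$ is hypergeometric, with variance at most $|Z_{k+1}|$. By Chebyshev's inequality, the first part of \ref{R1} fails for a given pair with probability $O(r^{-3})$. The second part fails for given $t,t',z,z'$ with probability $O(p^{-\sqrt r})$, and $|Z_{k+1}|=O(r^3)$. Union bounds give \ref{R1}.

An element $m\in M_{k+1}$ enters \ref{R2} and \ref{R3} only through the word $(D_{k,t}m)_t$. By \eqref{eq:rank} there are therefore only $2^{o(r)}$ cases $(\Lambda,d,z)$ and $(d,e,b)$ to consider.

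Fix a case of \ref{R2}. If $t\ne t'$, then $F_{t'}z$ is uniform and independent of $\Phi_{k,t}d$. If $t=t'$ and $z$ is not among the $z^v$, then, given $\Phi_{k,t}d$, each value of $F_tz$ has probability at most $2/|Z_k|$. So a given pair qualifies with probability at most $2/h_k^2$. In an increasing sequence, each pair shares an index with at most two others. Hence at least a third of the pairs involve mutually disjoint sets of indices, and the events for these pairs are independent. By \eqref{eq:h}, a given sequence with more than $2^{-k}r$ terms qualifies with probability at most $16^{-r}$. There are at most $4^r$ increasing sequences, so \ref{R2} follows.

Fix a case of \ref{R3}. The variables $(\Phi_{k,t}d,b_t)$ are independent for different $t$. The tuple $(F_tz^v)_v$ is within $o(1)$ of being uniform. Since $d$ is generic, different pairs of vertices use independent linear maps, and each of these is evaluated at a nonzero vector. Thus the law of $\Phi_{k,t}d$ is within $o(1)$ of $\upsilon$. If $u=0$, then $b_t$ is not random. If $u\notin\F_pu^e$, then $b_t$ is uniform in $L_k^1$ and independent of $\Phi_{k,t}d$. In both cases Lemma~\ref{lem:hoeffding} applies.
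\end{proof}

For $\Gamma\in\Graphs$ let $Y_\Gamma$ be the set of points $y=(\omega,(d_k))$, where $\omega\in\Omega$, the index $k$ runs over the stages with $\omega\in\tau_k$, and
\[
d_k=\big((z_k^v)_v,(c_k^e)_e\big)\in Z_k^\N\times\prod_{e\in[\N]^2}L_k^{\Gamma(e)},\qquad d_k=\Phi_{k,t_k(\omega)}d_{k+1}.
\]
Thus the graph enters only through the masses of the labels $c_k^e$.

Each $F_t$ has fibers of equal size and each $G_t^{zz'}$ is onto. So $\Phi_{k,t}$ sends independent uniform labels to independent uniform labels. Hence there is a unique measure $\mu_\Gamma$ on $Y_\Gamma$ that projects to $\nu$ and under which, given $\omega$, the labels in each $d_k$ are independent and uniform. Define
\[
T_\Gamma(\omega,(d_k))=(R\omega,(d'_k)),
\]
where $d'_k=d_k$ whenever $\omega$ and $R\omega$ lie in the same $k$-passage. This is the case for all large $k$, and the remaining $d'_k$ are determined by the maps $\Phi_{k,t}$. The map $T_\Gamma$ is invertible and preserves $\mu_\Gamma$.

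We regard $\tau_k$, $\ell_k$ and $t_k$ as defined on $Y_\Gamma$. For finite $J$, let $d_k^J$ be the restriction of $d_k$ to $J$. Let $\mathcal Q_{k,J}$ be the finite partition that records $(\ell_k,d_k^J)$ on $\tau_k$ and has the complement of $\tau_k$ as one more atom. These partitions increase with $k$ and $J$, and together they generate.

\begin{prop}\label{prop:basic}
Each $T_\Gamma$ is mixing, has entropy zero, and satisfies $T_\Gamma\times U\cong T_\emptyset\times U$.
\end{prop}

\begin{proof}
Let $n>k$. By \ref{T1}, the number of $\mathcal Q_{k,J}$-names of $n$-passages is at most
\[
|Z_n|^{|J|}\,p^{|J|^2(r_{n-1}+\dim E_n)},
\]
and the logarithm of this number is $o(h_n)$ as $n\to\infty$. Since $\nu(\tau_n)\to1$, the entropy is zero.

Let $f,f'$ be $\mathcal Q_{j,J}$-measurable functions that vanish outside $\tau_j$. Such functions are dense in $L^2$. Let $n\ge h_j$ and $\omega\in\tau_j\cap R^{-n}\tau_j$, and let $k\ge j$ be the last stage at which $\omega$ and $R^n\omega$ lie in different passages. Then $h_{k+1}>n$ and $t_k(\omega)\ne t_k(R^n\omega)$. By \ref{R1}, the conditional law of $(d_k^J(y),d_k^J(T_\Gamma^ny))$ given $\omega$ is within $|J|2^{-k}$ of the product of its marginals. Here $k\to\infty$ uniformly in $\omega$ as $n\to\infty$. Hence
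\[
\int f\cdot(f'\circ T_\Gamma^n)\,d\mu_\Gamma-\int\mathbb E(f\mid\omega)\cdot\big(\mathbb E(f'\mid\omega)\circ R^n\big)\,d\nu\longrightarrow0.
\]
Since $R$ is mixing, so is $T_\Gamma$.

For $\omega\in\tau_k$ and $x\in X$ put $\widetilde\gamma_k(\omega,x)=g_k(U^{-\ell_k(\omega)}x)$. The measure of the set where $\widetilde\gamma_k\ne D_{k,t_k}\widetilde\gamma_{k+1}$ is at most the $k$th term in \ref{T2}. By the Borel--Cantelli lemma, for almost every $(\omega,x)$ there is a unique sequence $\gamma_k\in M_k^1$ that satisfies $\gamma_k=D_{k,t_k}\gamma_{k+1}$ and agrees with $\widetilde\gamma_k$ for all large $k$. Like $\widetilde\gamma_k$, the function $\gamma_k$ is constant along the $k$-passages of $R\times U$. Consider the map $Y_\emptyset\times X\to Y_\Gamma\times X$ that fixes $\omega$, $x$ and all vertex labels, and acts on the other labels by
\[
c_k^e\longmapsto c_k^e+\Gamma(e)\,\big(\gamma_k(\omega,x),0\big).
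\]
It respects the relations between consecutive stages. It translates $L_k^0$ onto $L_k^{\Gamma(e)}$, so it is invertible and measure-preserving. It intertwines $T_\emptyset\times U$ with $T_\Gamma\times U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}
Throughout this subsection $T=T_\Gamma$ and $S=T_\Delta$. We first turn any Kakutani equivalence into an isomorphism that permutes the vertices.

Fix a vertex $w$, and let $k,J,\Lambda$ be as in \ref{R2}. Call a pair $(y,y')\in Y_\Gamma\times Y_\Delta$ \emph{$(k,\Lambda)$-exceptional} if both points lie in $\tau_k$ and $z_k^w(y')\in\Lambda(d_k^J(y))$, but no $v\in J$ satisfies
\begin{equation}\label{eq:agree}
t_k(y')=t_k(y)\quad\text{and}\quad z_{k+1}^w(y')=z_{k+1}^v(y).
\end{equation}
We write $\Lambda_v$ for the special case $J=\{v\}$, $\Lambda(d)=\{z^v\}$. A \emph{match} between two intervals of integers is an increasing bijection from a subset of the first to a subset of the second.

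\begin{lem}\label{lem:count}
Let $y\in Y_\Gamma$ and $y'\in Y_\Delta$. In any match between intervals of lengths $N$ and $N'$, the number of matched pairs $(n,n')$ for which $(T^ny,S^{n'}y')$ is $(k,\Lambda)$-exceptional is at most
\[
2^{1-k}(N+N'+4h_{k+1}).
\]
\end{lem}

\begin{proof}
Fix one $(k+1)$-passage on each orbit. Among the exceptional matched pairs that join these two passages, take a maximal family in which no $k$-passage of either orbit is used twice. The corresponding pairs of values of $t_k$ increase strictly in both coordinates. By \ref{R2}, the family has at most $2^{-k}r_k$ members. By maximality, every exceptional pair joining the two passages shares a $k$-passage with a member of the family. So there are at most $2\cdot2^{-k}r_kh_k\le2^{1-k}h_{k+1}$ such pairs.

Since the match is increasing, the number of pairs of $(k+1)$-passages that it joins is at most the total number of passages meeting the two intervals. That number is at most $(N+N')/h_{k+1}+4$.
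\end{proof}

\begin{prop}\label{prop:kakutani}
If $T_\Gamma\sim T_\Delta$, then there are an isomorphism $\varphi'$ from $T_\Gamma$ to $T_\Delta$ and a permutation $\pi$ of $\N$ such that $\omega\circ\varphi'=\omega$ and $z_k^w\circ\varphi'=z_k^{\pi(w)}$ for all $k$ and $w$.
\end{prop}

\begin{proof}
Let $\varphi:A\to A'$ be an isomorphism between first return maps of $T$ and $S$. Put $\alpha=\mu_\Gamma(A)$ and $\kappa=\alpha/\mu_\Delta(A')$. The map $\varphi$ matches the times $n$ at which a $T$-orbit visits $A$ with the times $n'$ at which an $S$-orbit visits $A'$. By the ergodic theorem, $n'/n\to\kappa$ as $|n|\to\infty$. Fix a vertex $w$.

\smallskip
\emph{Step 1.} We show that there is a finite set $J$ such that, for every large $j$, some assignment $\Lambda$ as in \ref{R2} at stage $j$ satisfies
\begin{equation}\label{eq:list}
\mu_\Gamma\{y\in A\cap\tau_j:\ \varphi y\in\tau_j,\ z_j^w(\varphi y)\in\Lambda(d_j^J(y))\}\ge\alpha/2.
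\end{equation}
Let $\eta=\alpha/10$. Choose $i$ such that $2^{2-i}(6\kappa+4)<\eta$ and $\mu_\Gamma\{y\in A:\varphi y\notin\tau_i\}<\eta$. Put $\chi(y)=z_i^w(\varphi y)$ where this is defined, and $\chi(y)=*$ elsewhere. Choose $J$ such that, for all large $j$, the function $\chi$ agrees with a $\mathcal Q_{j,J}$-measurable function outside a set of measure $\eta$. In the rest of this step, $o(1)$ refers to $j\to\infty$.

Draw $y$ from $\mu_\Gamma$ conditioned on $\tau_j$, and draw $\widetilde y$ independently from the atom of $\mathcal Q_{j,J}$ that contains $y$. Then $\chi(y)=\chi(\widetilde y)\ne*$ with probability at least $\alpha-3\eta-o(1)$. Since $d_j^J$ is constant along $j$-passages, the common level of $y$ and $\widetilde y$ is uniformly distributed, given the two $j$-passages through these points.

Consider the levels at which both passages lie in $A$. Applying $\varphi$ at these levels gives a match between two $S$-orbits. With probability $1-o(1)$, it is a match between intervals of length at most $3\kappa h_j$. If the labels $z_i^w$ agree at a matched pair while the labels $z_j^w$ differ, then that pair is $(k,\Lambda_w)$-exceptional for some $i\le k<j$. By Lemma~\ref{lem:count}, applied with both graphs equal to $\Delta$, this happens on at most
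\[
\sum_{k\ge i}2^{1-k}(6\kappa+4)h_j<\eta h_j
\]
levels. So $z_j^w(\varphi y)$ and $z_j^w(\varphi\widetilde y)$ are both defined and equal with probability at least $\alpha-4\eta-o(1)$.

On each atom of $\mathcal Q_{j,J}$, the probability of this coincidence is at most the probability of the most likely value of $z_j^w\circ\varphi$. Let $\Lambda(d)$ consist of one most likely value for each of the $h_j$ atoms on which $d_j^J=d$. Then \eqref{eq:list} holds for large $j$.

\smallskip
\emph{Step 2.} Lemma~\ref{lem:count} and the ergodic theorem show that, for any stage $k$ and any assignment as in \ref{R2}, the set of $y\in A$ for which $(y,\varphi y)$ is exceptional has measure at most $2^{1-k}(1+\kappa)$. Take $j\ge|J|$ large enough that \eqref{eq:list} holds and $(1+|J|)2^{1-j}(1+\kappa)<\alpha/2$. Then the set in \eqref{eq:list} has a subset of positive measure on which $(y,\varphi y)$ is not $(j,\Lambda)$-exceptional, and is not $(k,\Lambda_v)$-exceptional for any $k>j$ and $v\in J$.

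For $y$ in this subset, \eqref{eq:agree} holds with $y'=\varphi y$, $k=j$ and some $v\in J$. By induction it holds with the same $v$ for all $k\ge j$. With $n=\ell_j(y)-\ell_j(\varphi y)$ we obtain
\begin{equation}\label{eq:orbit}
\omega(S^n\varphi y)=\omega(y)\quad\text{and}\quad z_k^w(S^n\varphi y)=z_k^v(y)\text{ for all }k.
\end{equation}
For fixed $v$, the set of $y\in A$ such that \eqref{eq:orbit} holds for some $n$ is invariant under the first return map. By ergodicity it has full measure in $A$ for some $v=:\pi(w)$. Since $R$ is aperiodic, $n=n(y)$ is determined by the first equation in \eqref{eq:orbit}. In particular it does not depend on $w$.

\smallskip
\emph{Step 3.} Put $\varphi'(y)=S^{n(y)}\varphi y$ for $y\in A$. If $y$ and $T^ay$ both lie in $A$, then their images lie on one $S$-orbit, and comparing $\omega$-coordinates gives $\varphi'(T^ay)=S^a\varphi'(y)$. Thus $\varphi'$ extends to an equivariant map on $Y_\Gamma$. It is injective, because $\varphi$ sends different orbits to different orbits. The image of $\mu_\Gamma$ is invariant and absolutely continuous with respect to the ergodic measure $\mu_\Delta$, so the two are equal. Hence $\varphi'$ is an isomorphism with the stated properties.

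Finally, Steps 1 and 2 apply to $(\varphi')^{-1}$, with $n=0$. Different vertices have different sequences of labels almost surely, so the resulting map of vertices is inverse to $\pi$.
\end{proof}

It remains to recover the edges. This is where \ref{T3} is used.

\begin{prop}\label{prop:edges}
If an isomorphism $\varphi$ from $T_\Gamma$ to $T_\Delta$ preserves $\omega$ and all the labels $z_k^v$, then $\Gamma=\Delta$.
\end{prop}

\begin{proof}
By symmetry it is enough to exclude a pair $e$ with $\Gamma(e)=0$ and $\Delta(e)=1$. For such a pair, consider the functions
\[
c_k=c_k^e\in L_k^0,\qquad a_k=c_k^e\circ\varphi\in L_k^1
\]
on $Y_\Gamma$. Both are constant along $k$-passages, and both pass from stage $k+1$ to stage $k$ by the same linear map $C_t^{zz'}$.

Fix $j\ge2$ and $0<\eta<1/10$, and let $\Pr=\mu_\Gamma(\,\cdot\mid\tau_j)$. We claim that there is $\lambda\in\F_p$ such that $a_j-\lambda c_j$ agrees, with probability at least $1-4\eta$, with a function of $\omega$ that takes values in $M_j^1\times\{0\}$.

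Choose a finite set $J\supset e$, a stage $k\ge\max(j,|J|)$ and a function $\psi$ such that
\[
\Pr\big(a_j\ne\psi(\ell_k,d_k^J)\big)<\eta.
\]
We take $k$ so large that $2^{-k}<\eta$ and that $d_{k+1}^J$ is generic with probability greater than $1/2$. All $(k+1)$-passages contain the same number of points of $\tau_j$. By Markov's inequality there is a $(k+1)$-passage on which $d=d_{k+1}^J$ is generic and $a_j\ne\psi$ at a proportion at most $2\eta$ of these points. Write $a_{k+1}=(m,u)$ for the value on this passage.

Suppose that $u\notin\F_pu^e$. By \ref{R3}, up to an error $\eta$, the label $a_k$ along the passage is uniform in $L_k^1$ and independent of $(\ell_k,d_k^J)$. For fixed $\ell_k$ and $d_k^J$, a uniform label $a_k$ produces a uniform label $a_j$ in $L_j^1$, and $|L_j^1|\ge2$. The proportion of errors is then at least $1/2-\eta>2\eta$, which is a contradiction.

Thus $u=\lambda u^e$ for some $\lambda\in\F_p$, and $b=a_{k+1}-\lambda c_{k+1}$ lies in $M_{k+1}^1\times\{0\}$. On elements with zero second component, the maps $C_t^{zz'}$ reduce to the maps of the twist. So at the point of our passage with $t_k=t$ and $\ell_k=\ell$ we have
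\[
a_j-\lambda c_j=\beta(\ell,b_t)\in M_j^1\times\{0\},
\]
where $b_t$ is as in \ref{R3} and the function $\beta$ does not involve any vertex labels. Now $\psi-\lambda c_j$ is a function of $(\ell_k,d_k^J)$, and it differs from $\beta(\ell_k,b_{t_k})$ at a proportion at most $2\eta$ of the points under consideration. By \ref{R3}, the probability of disagreement is at most $3\eta$ if $(\ell_k,d_k^J)$ is given its law under $\Pr$ and $t$ is chosen uniformly and independently of it. Hence some fixed $t$ satisfies
\[
\Pr\big(\psi-\lambda c_j\ne\beta(\ell_k,b_t)\big)\le3\eta.
\]
This proves the claim.

Let $j\to\infty$ and $\eta\to0$ along a sequence on which $\lambda$ is constant. For a fixed stage $i\le j$, the claim shows that $a_i-\lambda c_i$ agrees with a function of $\omega$ with values in $M_i^1\times\{0\}$, outside a subset of $\tau_i$ of measure $4\eta$. In the limit, $a_i-\lambda c_i=(s_i(\omega),0)$ almost everywhere on $\tau_i$. The functions $s_i$ form a section, contrary to \ref{T3}.
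\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take a twist from Proposition~\ref{prop:twist} and construct the automorphisms $T_\Gamma$. By Proposition~\ref{prop:basic} they are mixing, have entropy zero and satisfy (i). A permutation of $\N$ that carries $\Gamma$ to $\Delta$ acts on the labels and gives $T_\Gamma\cong T_\Delta$, because $G_t^{zz'}$ is symmetric in $z,z'$. This is (ii).

Suppose that $T_\Gamma\sim T_\Delta$, and take $\varphi'$ and $\pi$ from Proposition~\ref{prop:kakutani}. Composing $\varphi'$ with the action of $\pi$ gives an isomorphism from $T_\Gamma$ to $T_{\pi(\Delta)}$ that preserves $\omega$ and all vertex labels. By Proposition~\ref{prop:edges}, $\Gamma=\pi(\Delta)$. This proves (iii).

If we leave the masses unrestricted, all the $T_\Gamma$ become restrictions of one Borel automorphism of a standard Borel space. The non-atomic measures $\mu_\Gamma$ depend in a Borel way on $\Gamma$. Identify this space with $[0,1]$ and conjugate $T_\Gamma$ by the distribution function of $\mu_\Gamma$. The result is a Borel map from $\Graphs$ to $\ZM$.
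\end{proof}

\section{Which Automorphisms Can Be Cancelled?}\label{sec:rest}

In any class of finite entropy automorphisms where weak mixing implies the Bernoulli property, Corollary~\ref{cor:mild} and the theorem of Thouvenot and Austin give a complete answer to the first part of Question~\ref{q:main}. This applies to ergodic affine maps of tori \cite{Ka}, and to ergodic area-preserving $C^2$ diffeomorphisms of compact surfaces with positive entropy \cite{Pe}. Such a map is cancellable if and only if it is Bernoulli.

The K-property is not sufficient for cancellation, even in finite entropy. This can be seen by combining \cite{Au} with the infinite product argument in \cite[Section 5]{GK}. Let $K_0$ be a finite entropy K-automorphism that is not Kakutani equivalent to a Bernoulli shift \cite{Fe}. Write successively $K_n\cong B_n\times K_{n+1}$, where $B_n$ is Bernoulli and $K_{n+1}$ has entropy less than $2^{-n}$. Then $U=\prod_{n\ge1}K_n$ is a K-automorphism of finite entropy, $B=\prod_{n\ge0}B_n$ is a Bernoulli shift of finite entropy, and $K_0\times U\cong B\times U$.

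We know of no nontrivial cancellable automorphism other than the Bernoulli shifts of finite entropy.

\begin{quest}
Is every nontrivial cancellable automorphism Bernoulli?
\end{quest}

By Theorem~\ref{thm:reduction}, a counterexample cannot have a nontrivial compressible factor. We do not know whether every automorphism of entropy zero is compressible. In particular, our results do not decide the case of the time-one map of a horocycle flow.

\end{document}
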